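\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Many-to-many stable matching in large economies\\ with measurable preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when existence results for finite matching markets carry over to networked many-to-many markets with a continuum of agents. Greinecker and Vocke showed that they do under jointly continuous preferences, a continuous contract correspondence, compact sets of potential partners, and a common bound on the number of contracts. We remove continuity in the agent's own type, lower hemicontinuity, and compactness of partner sets. We also allow for externalities and replace the common bound by integrability, which is sharp. Without continuity in the partners' types, exact existence fails, but approximate existence still transfers to atomless populations. In particular, tree-stable outcomes exist with externalities, and, without externalities, approximately tree-stable outcomes exist when preferences are merely measurable in all types.
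\end{abstract}

\section{Introduction}

This paper asks how much topology is needed to pass from finite matching markets to large ones. We work in the distributional model of \citet{GV}. An outcome is a joint distribution of types and bundles of contracts. It is stable with respect to a family $\G$ of graphs if independently sampled agents almost never form a block whose shape lies in $\G$. The main theorem of Greinecker and Vocke says that a $\G$-stable outcome exists whenever all finite subproblems have one.

Their assumptions exclude some ordinary markets. A common bound on the number of contracts excludes a Pareto distribution of firm sizes. Compactness of partner sets excludes a labor market with unbounded skills in which any firm may hire any worker. Continuity of the contract correspondence excludes a maximal commuting distance. Joint continuity of utility excludes benefits that jump at an eligibility threshold. Externalities are left to future work.

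We prove three theorems. Theorem~\ref{thm:exact} is a transfer theorem that contains theirs and accommodates all of these features. Preferences need only be measurable in the agent's own type, and capacities need only be integrable. Integrability cannot be weakened.

Theorem~\ref{thm:exact} still requires some continuity in the types of one's partners, and an example shows that measurability alone cannot give exact existence. Theorem~\ref{thm:approx} shows that approximate existence transfers with no continuity in any type variable. The outcomes it produces have the given population distribution, clear all markets exactly, and are exactly individually rational. Blocks with a nonnegligible gain have arbitrarily small probability.

Theorem~\ref{thm:tree} applies both results to tree-stability, for which no hypothesis on finite subproblems is needed. It also determines all families $\G$ for which stable outcomes always exist.

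The proofs replace weak approximation of the population by random sampling. A sample respects any given measurable property of types, which takes care of an agent's own type. It does not take care of partners, since an agent who chooses among $n$ partners can pick one that is exceptional to order $1/n$. For Theorem~\ref{thm:approx}, we therefore let each sampled agent meet only a bounded number of others. This keeps all bundles typical. A counting argument shows that an outcome that is stable within these few meetings has few blocks in the whole market.

Section 2 sets up the model, and Section 3 contains the existence results. Section 4 gives counterexamples to stronger statements, and Section 5 lists what remains open. The lemmas are proved in the appendices.

\paragraph{Related Literature}
The closest paper is \citet{GV}. We take from it the model, the topology on multisets, and the plan of enlarging first the contract space and then the type space. Testing stability by sampling is due to \citet{GK}, who treat one-to-one markets with noncompact type spaces and externalities. \citet{CL} extend their model to many-to-one markets with occupational choice. These papers rely on continuity in types. \citet{ERS} allow measurable utility in one-to-one markets with aligned preferences and show that solutions of certain transport problems are approximately stable.

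Existence in large markets with complementarities is studied by \citet{AH} and \citet{CKK}. Tree-stability goes back to \citet{Ostrovsky}. \citet{JV} prove that tree-stable outcomes exist with finitely many types and contracts. Lemma~\ref{lem:finite} adds externalities to their theorem, an extension suggested by \citet{GV}. Its proof is a fixed-point argument in their spirit, with Poisson offers as in \citet{Arnosti}. Proposition~\ref{prop:port} uses the Scorza Dragoni device familiar from the theory of Young measures, which \citet{Balder} used to dispense with continuity in types in Bayesian games. The count in Lemma~\ref{lem:menu} adapts the sample compression argument of Littlestone and Warmuth; see \citet{FW}.

\section{Model}

Types lie in a Polish space $T$ and have distribution $\nu\in\Delta(T)$.\footnote{$\Delta(\cdot)$ denotes the Borel probability measures with the weak topology. Measures are completed where necessary.} The \emph{terms} of a contract lie in a Polish space $Y$ with metric $d$. A correspondence $C:T\times T\rightrightarrows Y$ gives the terms available when type $t$ takes side $1$ and type $s$ takes side $2$. It has compact, possibly empty, values and a Borel graph $\Gamma$. A \emph{contract} is an element $(t,s,y)$ of $\Gamma$. A Borel function $N:T\to\{1,2,\ldots\}$ gives the \emph{capacity} of each type.

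A \emph{position} $(s,y,i)\in X=T\times Y\times\{1,2\}$ records a partner's type, the terms, and one's own side. A \emph{bundle} is a finite multiset $B$ of positions. We write $B(x)$ for multiplicities, $|B|$ for size, $\sqcup$ for sums, and $\sqsubseteq$ for inclusion. The space $M$ of bundles is the topological sum of the quotients of $X^n$ by permutations, $n\geq0$. It is Polish, and $B_n\to B$ if and only if the sizes eventually agree and suitable enumerations converge \citep[Appendix A]{GV}.\footnote{Sorting by a Borel linear order gives a Borel enumeration of each bundle. Quantifying over elements or subbundles therefore preserves Borel measurability.}

The set $\chi(t)$ consists of the bundles of size at most $N(t)$ all of whose positions are of the form $(s,y,1)$ with $y\in C(t,s)$ or $(s,y,2)$ with $y\in C(s,t)$. A \emph{matched type} is an element $(t,B)$ of $A=T\times M$. It is \emph{feasible} if $B\in\chi(t)$. Its utility $u_t(B,\mu)\in\mathbb{R}$ is Borel in $(t,B)$ and continuous in the distribution $\mu\in\Delta(A)$ of matched types. There are \emph{no externalities} if $u$ does not depend on $\mu$.

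For $\mu\in\Delta(A)$, the masses of contracts held on the two sides are the measures on $T\times T\times Y$ given, counting with multiplicity, by
\begin{align*}
\gamma^\mu_1(D)&=\int\#\{(s,y,1)\in B\mid(t,s,y)\in D\}\dd\mu(t,B),\\
\gamma^\mu_2(D)&=\int\#\{(s,y,2)\in B\mid(s,t,y)\in D\}\dd\mu(t,B).
\end{align*}

\begin{definition}
An \emph{outcome} for $\nu$ is a measure $\mu\in\Delta(A)$ that has $T$-marginal $\nu$, is concentrated on feasible matched types, and is \emph{balanced}: $\gamma_1^\mu=\gamma_2^\mu$.
\end{definition}

A \emph{finite subproblem} is obtained by replacing $\nu$ with a rational-valued distribution with finite support $T'$, and $\Gamma$ with a finite set $F\subseteq\Gamma$ of contracts between types in $T'$. It is \emph{rectangular} if $F=\Gamma\cap(T'\times T'\times Y')$ for a finite set $Y'$. Its outcomes are again distributions.

\subsection{Stability}

\paragraph{Blocking structures}
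Let $\delta\geq0$. Type $t$ \emph{$\delta$-accepts} a bundle $Z$ at $(B,\mu)$ if there is $W\in\chi(t)$ with
\[Z\sqsubseteq W\sqsubseteq Z\sqcup B\qquad\text{and}\qquad u_t(W,\mu)>u_t(B,\mu)+\delta.\]
A \emph{shape} is a directed graph without loops on vertices $1,\ldots,k$. Components, cycles, and trees are defined by ignoring orientations, and two opposite edges count as a cycle.

\begin{definition}
A sample $(t_1,B_1),\ldots,(t_k,B_k)$ is a \emph{$\delta$-block of shape $G$} at $\mu$ if there are terms $y_{j\ell}$, one for each edge $(j,\ell)\in G$, such that each $t_j$ $\delta$-accepts at $(B_j,\mu)$ the bundle
\[Z_j=\bigsqcup_{(j,\ell)\in G}(t_\ell,y_{j\ell},1)\ \sqcup\bigsqcup_{(\ell,j)\in G}(t_\ell,y_{\ell j},2).\]
\end{definition}

For $\delta=0$, we just say \emph{accepts} and \emph{block}. A block with one vertex is an \emph{individual block}: an agent gains by dropping contracts.

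\paragraph{Exact and approximate stability}
The $\delta$-blocks of shape $G$ at $\mu$ form an analytic set. Let $\beta_G^\delta(\mu)$ be its probability under $\mu^{\otimes k}$. An outcome is \emph{individually rational} if individual blocks have probability zero.

\begin{definition}
Let $\G$ be a family of shapes. An outcome $\mu$ is \emph{$\G$-stable} if it is individually rational and $\beta_G^0(\mu)=0$ for all $G\in\G$. \emph{Approximately $\G$-stable outcomes exist} if, for all $k$ and all $\eps,\delta>0$, some individually rational outcome $\mu$ satisfies $\beta_G^\delta(\mu)\leq\eps$ for every $G\in\G$ with at most $k$ vertices.
\end{definition}

Taking $\G$ to consist of a single edge gives \emph{pairwise stability}, and taking all trees gives \emph{tree-stability}.

\section{Existence in measurable type spaces}

\paragraph{Exact existence}
We use three assumptions.
\begin{itemize}
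\item[(A1)] $\int N\dd\nu<\infty$.
\item[(A2)] For each $t$, the correspondences $C(t,\cdot)$ and $C(\cdot,t)$ are upper hemicontinuous.
\item[(A3)] For each $t$ and $Z$, the set of $(B,\mu)$ at which $t$ accepts $Z$ is relatively open in $\chi(t)\times\Delta(A)$.
\end{itemize}
Assumption (A3) concerns one type at a time. It holds for $t$ if $u_t$ is continuous. Indeed, suppose $W=Z\sqcup B'$ with $B'\sqsubseteq B$ witnesses acceptance and $B_n\to B$ in $\chi(t)$. There are $B_n'\sqsubseteq B_n$ with $B_n'\to B'$, and $Z\sqcup B_n'$ is feasible and eventually a witness. The same argument works if $u_t(B)=\sum_{x\in B}v_t(x)$ with $v_t$ only upper semicontinuous, because the gain is the value of $Z$ minus the value of the dropped positions. In particular, upper semicontinuity suffices for types with capacity one if there are no externalities.

Under these assumptions the set of blocks need not be open, but it has a weaker property. For Polish spaces $S$ and $R$, call $O\subseteq S\times R$ \emph{measurably open over $S$} if it is a countable union of sets $S_j\times U_j$ with $S_j$ analytic and $U_j$ open. Throughout, $\nu_n$ is the empirical distribution of the first $n$ terms of a sequence of independent draws from $\nu$.

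\begin{lemma}\label{lem:open}
Assume (A2). The set of infeasible matched types is measurably open over $T$. Assume also (A3), and let $G$ have $k$ vertices. For each Borel set $Y'\subseteq Y$, there is a set $O_G(Y')\subseteq A^k\times\Delta(A)$, measurably open over $T^k$, such that a feasible sample $\mathbf a$ is a block of shape $G$ at $\mu$ with new terms in $Y'$ if and only if $(\mathbf a,\mu)\in O_G(Y')$.
\end{lemma}

\begin{lemma}\label{lem:port}
Let $O\subseteq T^k\times R$ be measurably open over $T^k$. Almost every sequence of draws has the following property. Whenever measures $\pi_n$ with $T^k$-marginal $\nu_n^{\otimes k}$ and $\pi_n(O)=0$ converge along a subsequence to $\pi$, we have $\pi(O)=0$.
\end{lemma}

\begin{lemma}\label{lem:tight}
Assume (A1) and (A2). For almost every sequence of draws, every sequence of outcomes $\mu_n$ for $\nu_n$ has a subsequence that converges to an outcome for $\nu$.
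\end{lemma}

\begin{theorem}\label{thm:exact}
Assume (A1)--(A3). If every rectangular finite subproblem has a $\G$-stable outcome, then there is a $\G$-stable outcome for $\nu$.
\end{theorem}

This contains Theorem 1 of \citet{GV}. The translation between the two models is given at the end of Appendix~\ref{app:proofs}.

\begin{proof}
Add the one-vertex shape to $\G$, so that individual rationality needs no separate treatment.

First consider a rational-valued distribution $\nu'$ with finite support $T'$. By balance, its outcomes are concentrated on the compact set $A'$ of feasible matched types whose own and partner types lie in $T'$. They form a closed subset of $\Delta(A')$. For each finite $Y'\subseteq Y$, choose a $\G$-stable outcome $\mu_{Y'}$ of the corresponding rectangular subproblem. This net, directed by inclusion, has a cluster point $\mu$.

Fix $G\in\G$ with $k$ vertices and a finite $Y_0\subseteq Y$. As $T'$ is finite, $O_G(Y_0)$ is relatively open in $(A')^k\times\Delta(A')$. Hence
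\[\big\{\mu'\in\Delta(A')\ \big|\ \big((\mu')^{\otimes k}\otimes\delta_{\mu'}\big)(O_G(Y_0))=0\big\}\]
is closed. It contains $\mu_{Y'}$ for all $Y'\supseteq Y_0$, so it contains $\mu$. Every block uses finitely many terms. The blocks of shape $G$ at $\mu$ therefore form a union of open null subsets of $(A')^k$, which is null by second countability. So $\mu$ is $\G$-stable for $\nu'$ with all terms available.

Now fix a sequence of draws for which Lemma~\ref{lem:tight} holds, and for which Lemma~\ref{lem:port} holds for each of the countably many sets $O_G(Y)$. By the first part, each $\nu_n$ has a $\G$-stable outcome $\mu_n$. A subsequence converges to an outcome $\mu$ for $\nu$. The measures $\mu_n^{\otimes k}\otimes\delta_{\mu_n}$ have $T^k$-marginal $\nu_n^{\otimes k}$ and vanish on $O_G(Y)$. Their limit $\mu^{\otimes k}\otimes\delta_\mu$ along the subsequence then vanishes on $O_G(Y)$ as well, so $\beta_G^0(\mu)=0$.
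\end{proof}

\paragraph{Approximate existence}
We now drop (A1)--(A3). The only continuity we keep is in the terms of a contract between two fixed types, uniformly in the rest of the bundle.
\begin{itemize}
\item[(U)] For all $t,s\in T$, $i\in\{1,2\}$, and $\eta>0$, there is $r>0$ such that
\[\big|u_t(B\sqcup(s,y,i))-u_t(B\sqcup(s,y',i))\big|\leq\eta\]
whenever both bundles lie in $\chi(t)$ and $d(y,y')\leq r$.
\end{itemize}
This holds automatically if $C$ has finite values. It also holds if terms are prices and utility is quasilinear, with an arbitrary Borel valuation of the multiset of partners.

Choose Borel selections $y_1,y_2,\ldots$ of $C$ on $\{C\neq\emptyset\}$ whose values are dense in each $C(t,s)$; see Appendix~\ref{app:sampling}. Define the \emph{menu} $C_L(t,s)=\{y_1(t,s),\ldots,y_L(t,s)\}$ if $C(t,s)\neq\emptyset$ and $N(t),N(s)\leq L$, and let $C_L(t,s)=\emptyset$ otherwise. The next lemma is the main step. It uses no continuity at all.

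\begin{lemma}\label{lem:menu}
Suppose there are no externalities, $\nu$ is atomless, and every finite subproblem has a $\G$-stable outcome. For all $k$, $L$, and $\eps>0$, there is an individually rational outcome for $\nu$ at which, for each $G\in\G$ with at most $k$ vertices, the blocks of shape $G$ with new terms from $C_L$ have probability at most $\eps$.
\end{lemma}

\begin{theorem}\label{thm:approx}
Suppose there are no externalities, $\nu$ is atomless, and (U) holds. If every finite subproblem has a $\G$-stable outcome, then approximately $\G$-stable outcomes exist for $\nu$. If $C$ has finite values, one can take $\delta=0$.
\end{theorem}

\begin{proof}
Fix $k$, $\eps$, and $\delta$. Call $(t,s)$ \emph{$L$-good} if for every $y\in C(t,s)$ there is $y'\in C_L(t,s)$ such that replacing one copy of the contract $(t,s,y)$ by $(t,s,y')$ changes either party's utility from any feasible bundle by at most $\delta/(2k)$. The $L$-good pairs form a coanalytic set. By (U) and compactness of $C(t,s)$, these sets increase to $T\times T$. If $C$ has finite values, they do so for $\delta=0$ too. Choose $L$ such that the other pairs have $\nu^{\otimes2}$-measure at most $\eps/(2k^2)$, and take $\mu$ from Lemma~\ref{lem:menu} with $\eps/2$ in place of $\eps$.

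With probability at least $1-\eps/2$, the types of every two members of a sample of size at most $k$ form $L$-good pairs. If such a sample is a $\delta$-block, replace its new terms by menu terms one at a time. Each agent lies on fewer than $2k$ edges and loses at most $\delta$, so we obtain a block with new terms from $C_L$. Hence $\beta_G^\delta(\mu)\leq\eps$.
\end{proof}

\paragraph{Tree-stability}
Without externalities, the following lemma is the existence theorem of \citet{JV}.

\begin{lemma}\label{lem:finite}
Every finite subproblem has a tree-stable outcome.
\end{lemma}

Say that utility is \emph{continuous in terms} if $u_t((s_1,y_1,i_1)\sqcup\cdots\sqcup(s_m,y_m,i_m))$ is continuous in the feasible $(y_1,\ldots,y_m)$ when all types and sides are fixed. This is weaker than (U).

\begin{theorem}\label{thm:tree}
\begin{enumerate}
\item[(a)] Under (A1)--(A3), a tree-stable outcome exists.
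\item[(b)] If there are no externalities and utility is continuous in terms, approximately tree-stable outcomes exist for every $\nu$.
\item[(c)] All problems satisfying (A1)--(A3) have a $\G$-stable outcome if and only if every $G\in\G$ has a component that is a tree.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Theorem~\ref{thm:exact} and Lemma~\ref{lem:finite}.

(b) We may assume that $\nu$ is atomless. Otherwise, attach to each type a payoff-irrelevant label that is uniform on $[0,1]$. Forgetting labels preserves outcomes and blocking probabilities. We will make bundles with a bad modulus of continuity unacceptable and show that blocks rarely need them.

Fix $k,\eps,\delta$. Choose $L$ with $k\nu(N>L)\leq\eps/4$, and $\eta\in(0,1)$ with $k(1+L4^L)\eta\leq\eps/4$. Let $\omega_m(t,s_1,\ldots,s_L)$ be the supremum of the change in $u_t$ when the terms of one position move by at most $1/m$, among feasible bundles with partner types in $\{s_1,\ldots,s_L\}$. The sets $\{\omega_m>c\}$ are analytic, and $\omega_m\to0$ pointwise by compactness. By Egorov's theorem, convergence is uniform on a Borel set $H\subseteq T^{L+1}$ of measure at least $1-\eta^{L+2}$. We can take $H$ symmetric in the last $L$ coordinates.

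For a set $S$ of at most $L$ types, let $h(t,S)$ be the probability that $(t,S)$, completed by $L-|S|$ independent draws from $\nu$, lies outside $H$. Call $(t,S)$ \emph{tame} if $|S|\leq L$ and
\[h(t,S')\leq\eta^{L+1-|S'|}\quad\text{for all }S'\subseteq S.\]
Tameness passes to subsets. By Markov's inequality, $(t,\emptyset)$ is tame with probability at least $1-\eta$. Moreover, $\int h(t,S'\cup\{s\})\dd\nu(s)=h(t,S')$ for $|S'|<L$. So if $(t,S)$ is tame and $|S|<L$, Markov's inequality for each $S'\subseteq S$ gives
\begin{equation}\label{eq:tame}
\nu\{s\mid(t,S\cup\{s\})\text{ is not tame}\}\leq2^L\eta.
\end{equation}

Let $S(B)$ be the set of partner types in $B$. Put $u'_t(B)=u_t(B)$ if $B=\emptyset$ or $(t,S(B))$ is tame, and $u'_t(B)=u_t(\emptyset)-1$ otherwise. Tameness does not depend on terms, and every tame pair can be completed to a point of $H$. Thus $u'$ satisfies (U). Theorem~\ref{thm:approx} and Lemma~\ref{lem:finite} give an outcome $\mu$ that is individually rational for $u'$ and has $\beta_G^\delta(\mu)\leq\eps/2$ under $u'$ for all trees with at most $k$ vertices. Almost every bundle held is empty or tame, so $\mu$ is individually rational for $u$.

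Sample a matched type $(t_j,B_j)$ for each vertex of such a tree. The set $S_j$ of types of the neighbors of $j$ consists of draws from $\nu$ that are independent of $(t_j,B_j)$. Apply \eqref{eq:tame} at most $L$ times to each of the at most $2^L$ subsets of a tame $S(B_j)$. Except with probability $\nu(N>L)+\eta+L4^L\eta$, we have $N(t_j)\leq L$, and $(t_j,S'\cup S_j)$ is tame for every $S'\subseteq S(B_j)$ with $|S'\cup S_j|\leq L$. In that case, $u$ and $u'$ agree on every bundle that $j$ could obtain in a block. So, outside an event of probability $\eps/2$, a $\delta$-block for $u$ is a $\delta$-block for $u'$.

(c) A block restricts to a block on each component of its shape, so sufficiency follows from (a). Conversely, suppose every component of some $G\in\G$ contains a cycle.\footnote{Cycles are a well-known source of nonexistence \citep{HK12}. The construction spreads over $G$ the familiar example of a two-contract deal of which one party would keep only half; compare \citet{HK17}.} Let the types be the vertices, with equal masses, and let there be one contract for each edge. Let $B_v$ contain one position for each edge at $v$, and let $N(v)=|B_v|$. In each component, choose an edge $e$ on a cycle, with endpoints $v^*$ and $w^*$. Each type $v$ gets utility $1$ from $B_v$ and $0$ from $\emptyset$. Type $v^*$ gets $2$ from $B_{v^*}$ with $e$ removed. All other bundles give $-1$.

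Each type $v$ has exactly one nonempty individually rational bundle. Let $m_v$ be its mass in an individually rational outcome. A component stays connected without $e$, so balance makes $m_v$ constant on it. Balance on $e$ gives $m_{w^*}=0$. Thus nobody holds a contract, and blocks of shape $G$ have positive probability.
\end{proof}

\section{Illustrative Examples}

The first three examples have no pairwise stable outcome, although all their finite subproblems have one by Lemma~\ref{lem:finite}. They mark the limits of Theorem~\ref{thm:exact}. The fourth shows that (U) cannot be replaced by continuity in terms in Theorem~\ref{thm:approx}. None has externalities.

\paragraph{A labor market with nonintegrable capacities:}
Take any $\nu$ and $N$ with $\int N\dd\nu=\infty$. Assume $N$ is continuous, as can be arranged by refining the topology of $T$ without changing its Borel sets. Choose $j$ with $\nu(N=j)>0$. Types with $N=j$ are workers, types with $N>j$ are firms, and there is one contract for each worker and firm. A firm's utility is its number of contracts. A worker's utility is the sum of the capacities of her employers. Then (A2) and (A3) hold.

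In any outcome, there is $L\geq j$ such that a positive mass of workers has no employer with capacity above $L$. The mass of contracts is at most $j$, while $\int_{N>L}N\dd\nu=\infty$. So a positive mass of firms with capacity above $L$ has a vacancy, and these workers and firms block. No weaker condition on $\nu$ and $N$ can therefore replace (A1).

\paragraph{A roommate problem with measurable preferences:}
Let $\nu$ be uniform on $[0,1]$, let $N=1$, and let $C(t,s)=Y$ be a single point. Being single gives utility $0$. A partner of type $s$ gives type $t$ utility $2-|t-s|$ if $s\neq t$, and $-1$ if $s=t$. In an individually rational outcome, almost nobody is matched to their own type. So, for some $r>0$, a positive mass of agents is single or has a partner at distance more than $r$. Some interval of length $r$ contains a positive mass of these agents, and almost any two of them block.

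Hence (A3) cannot be dropped, and one cannot take $\eps=0$ in Theorem~\ref{thm:approx}. If we instead set $C(t,t)=\emptyset$, the same argument shows that (A2) cannot be dropped.

\paragraph{A resale market with upper semicontinuous preferences:}
Upper semicontinuity of utility suffices with capacity one, but not with capacity two. Let $Y=\{1,2,\ldots,\infty\}$ be the one-point compactification of the positive integers. Let $f(n)=n+1$ and $f(\infty)=1$. There are two types, producers with mass $1/3$ and dealers with mass $2/3$. Each has capacity two and can sell to the other at any terms.

A dealer gets $1$ from a single purchase, and $2$ from a purchase and a sale at equal terms. A producer gets $1$ from any single contract, and $2+g(y,z)$ from buying at $y$ and selling at $z$. Here $g(n,n+1)=g(\infty,\infty)=1$, $g(\infty,1)=2$, and $g=0$ elsewhere. The empty bundle gives $0$, and all remaining bundles give $-1$. Utilities are upper semicontinuous, and $f(y)$ is the unique maximizer of $g(y,\cdot)$.

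Suppose an outcome is pairwise stable. At least mass $1/3$ of dealers holds nothing and accepts any purchase. So almost every producer sells, and one who buys at $y$ sells at $f(y)$. The mass of dealers who buy without selling then equals the mass of producers who sell without buying. Any two such agents block, so this mass is zero. Dealers resell at unchanged terms, so the distribution $\lambda$ of the terms at which producers buy is invariant under $f$. But $\infty$ is not in the range of $f$, so $0=\lambda(\infty)=\lambda(1)=\lambda(2)=\cdots$, a contradiction.

\paragraph{A market with no approximately stable outcomes:}
Firms, brokers, and workers have masses $0.01$, $0.01$, and $0.98$, and each group is uniform on its own copy of $[0,1)$. Let $Y$ be the Cantor set. A firm, on side $1$, can hire any worker at any terms. A firm and a broker can sign a contract with fixed terms in either direction. The empty bundle gives utility $0$, and bundles not mentioned below give $-1$. Workers have capacity $1$ and get $1$ from any job. Brokers have capacity $2$. They get $1$ from one contract on each side, and $2$ from a single contract on side $1$.

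For $K\geq1$, cut $[0,1)$ into $2K$ equal half-open intervals. List the unions of $K$ of them as $I^K_q$, with $q$ ranging over a finite cyclic group, and let $\psi_K$ map $Y$ continuously onto that group. A \emph{workforce} is a multiset of at most $13$ pairs $(s,y)$ of a worker type and terms. It has \emph{state} $(K,q)$ if
\begin{itemize}
\item[-] at least two worker types occur more than once, and $K=\lceil1/r\rceil$, where $r$ is the least distance between two such types; and
\item[-] $\psi_K(y)=q$ for at least seven of its elements.
\end{itemize}
A pair $(s,y)$ \emph{upsets} this state if $s\notin I^K_q$ and $\psi_K(y)=q+1$.

Firms have capacity $15$. Without broker contracts, a firm gets $1$ from a workforce of size $11$ that has a state. With one broker contract on each side, it gets $1$ from two workers of distinct types, and $2$ from a workforce of size $13$ that has a state and contains a pair upsetting it. Utility is Borel and continuous in terms. Let $\G=\{G\}$, where $G$ has the edges $(1,2),(2,1),(1,3),(1,4)$.

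In an individually rational outcome, brokers hold no contracts on side $2$. Hence firms hold no broker contracts, and each firm is empty or has $11$ workers and a state. A block of shape $G$ must then consist of a firm, a broker, and two unemployed workers. At most mass $0.11$ of workers is employed, so at least mass $0.38$ is unemployed and outside any given $I_q^K$. An empty firm, or a firm with state $(K,q)$, blocks with any broker and almost any two such workers, and everyone gains $1$. Thus $\beta_G^{1/2}\geq0.01^2\cdot0.38^2$ at every individually rational outcome.

Yet every finite subproblem has a $\G$-stable outcome, which we build greedily. Take a firm type with unassigned mass. Call $(s,y)$ \emph{available} if the subproblem gives the firm this contract and type $s$ has unassigned mass. If fewer than two worker types are available, leave the remaining firms of this type empty. Otherwise, take two copies of an available pair for each of the two closest available types. This determines $K$, and at most $K$ types are available.

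There is an available pair $(s,y)$ such that no available pair upsets $(K,\psi_K(y))$. Indeed, if $\psi_K$ attains all values on the available terms, choose a value $q$ for which $I_q^K$ contains all available types. If not, choose an attained value $q$ for which $q+1$ is not attained. Add seven copies of $(s,y)$. Assign this workforce until the firm type or one of its worker types is exhausted, and repeat. The process ends after finitely many steps. Workers who remain unemployed were unassigned at every step. So no empty firm can hire two of distinct types, and hiring two of them neither changes nor upsets the state of a nonempty firm. There is no block of shape $G$.

\section{Discussion}

Continuity in an agent's own type and compactness of partner sets play no role in transferring existence to large markets. Continuity in partners' types matters for exact stability but not for approximate stability. The same is true of integrable capacities.

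Some questions remain. Assumptions (A2) and (A3) cannot be dropped, but we do not claim that they are the weakest possible. Theorem~\ref{thm:approx} excludes externalities and atoms. Atoms can be split by labels, as in the proof of Theorem~\ref{thm:tree}(b), but the hypothesis must then hold for the labeled problem. We also do not know whether one can take $\delta=0$ in Theorem~\ref{thm:approx} when pairs have infinitely many terms available.

\appendix

\section{Sampling and Measurably Open Sets}\label{app:sampling}

Let $S$ and $R$ be Polish spaces. We use the following facts from \citet[Theorems 21.10, 28.7, 28.8, and 12.13]{Kechris}.
\begin{itemize}
\item[-] Analytic sets are universally measurable.
\item[-] (Kunugui--Novikov) A Borel subset of $S\times R$ whose sections in $R$ are open is a countable union of sets $S_j\times U_j$ with $S_j$ Borel and $U_j$ open.
\item[-] A compact-valued correspondence with Borel graph has a Borel domain. On it, there is a sequence of Borel selections that is dense in each value.
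\end{itemize}
We also use the inequality of \citet{McD}. If a function of $n$ independent variables changes by at most $c/n$ when one variable changes, it deviates from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2n/c^2)$. By the Borel--Cantelli lemma, the deviations of a sequence of such functions, with $c$ fixed, tend to zero almost surely.

\begin{proposition}\label{prop:port}
Let $\rho$ be a finite measure on $S$, and let $\sigma_n$ be random finite measures on $S$ such that, for each Borel set $D$,
\begin{equation}\label{eq:dom}
\limsup_n\sigma_n(D)\leq\rho(D)\quad\text{almost surely.}
\end{equation}
Let $O\subseteq S\times R$ be measurably open over $S$. Almost surely, the following holds. Whenever $\pi_n\in\Delta(S\times R)$ have $S$-marginals at most $\sigma_n$ and converge to $\pi$ along a subsequence, then $\pi(O)\leq\liminf\pi_n(O)$ along that subsequence.
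\end{proposition}

\begin{proof}
Write $O=\bigcup_jS_j\times U_j$. Apply Lusin's theorem to $s\mapsto(1_{S_j}(s))_j\in\{0,1\}^{\mathbb N}$. It gives compact sets $K_m$ with $\rho(S\setminus K_m)\leq1/m$ in which every $S_j$ is relatively open. Then $O_m=O\cup((S\setminus K_m)\times R)$ is open. Almost surely, $\limsup_n\sigma_n(S\setminus K_m)\leq1/m$ for all $m$. On this event, the Portmanteau theorem gives
\[\pi(O)\leq\pi(O_m)\leq\liminf\pi_n(O_m)\leq\liminf\pi_n(O)+1/m\]
for every $m$.
\end{proof}

The exceptional event does not depend on the measures $\pi_n$. We therefore never need to choose outcomes measurably as functions of the sample.

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:open}]
By (A2), $C(t,\cdot)$ and $C(\cdot,t)$ have closed graphs, so $\chi(t)$ is closed. The first claim follows from the Kunugui--Novikov theorem.

For the second, consider the set of all tuples of types $(t_j)$, terms $(y_{j\ell})$, bundles $(B_j)$, and measures $\mu$ such that, for each $j$, either $B_j\notin\chi(t_j)$ or $t_j$ accepts $Z_j$ at $(B_j,\mu)$. This set is Borel. For fixed types and terms, its section is open by (A3) and closedness of $\chi(t_j)$. So it is a countable union of products of a Borel set of types and terms with an open subset of $M^k\times\Delta(A)$. Restricting the terms to $Y'$ and projecting them out gives $O_G(Y')$.
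\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:port}]
For Borel $D\subseteq T^k$, the mean of $\nu_n^{\otimes k}(D)$ is within $k^2/n$ of $\nu^{\otimes k}(D)$, and changing one draw changes $\nu_n^{\otimes k}(D)$ by at most $k/n$. Hence \eqref{eq:dom} holds with $\sigma_n=\nu_n^{\otimes k}$ and $\rho=\nu^{\otimes k}$, and Proposition~\ref{prop:port} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $\hat\nu$ be the finite measure with density $1+N$ with respect to $\nu$, and let $\eta>0$. Choose a compact $K\subseteq T$ on which $N$ is bounded, with $\hat\nu(T\setminus K)<\eta$. By (A2), $D(t)=\bigcup_{s\in K}C(t,s)$ is compact. For open $U$, the set $\{t\mid D(t)\cap U\neq\emptyset\}$ is analytic. So $D$ is a $\hat\nu$-measurable map into the Polish space of compact subsets of $Y$. By Lusin's theorem, it is continuous on a compact $K'\subseteq K$ with $\hat\nu(T\setminus K')<\eta$. Then $\bigcup_{t\in K'}D(t)$ is compact and contains $C(t,s)$ for all $t,s\in K'$. The feasible matched types with own and partner types in $K'$ thus lie in a compact set $A_\eta$.

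By balance, the mass of positions whose partner type lies outside $K'$ equals the mass of positions held by types outside $K'$. Every outcome $\mu_n$ for $\nu_n$ therefore satisfies
\[\mu_n(A\setminus A_\eta)\leq\int_{T\setminus K'}(1+N)\dd\nu_n.\]
Almost surely, the right side is eventually below $\eta$. Taking $\eta=1,1/2,1/3,\ldots$ shows that, almost surely, every sequence of outcomes is tight. Let $\mu$ be a subsequential limit. Almost surely $\nu_n\to\nu$, so $\mu$ has marginal $\nu$. By Lemmas~\ref{lem:open} and \ref{lem:port}, it is concentrated on feasible matched types.

For bounded continuous $f$ on $T\times T\times Y$, the function
\begin{equation}\label{eq:phi}
\phi_f(t,B)=\sum_{(s,y,1)\in B}f(t,s,y)-\sum_{(s,y,2)\in B}f(s,t,y)
\end{equation}
is continuous and bounded by $\|f\|_\infty|B|$. Almost surely, for all integers $L$,
\[\limsup_n\int_{|B|>L}|B|\dd\mu_n\leq\lim_n\int_{N>L}N\dd\nu_n=\int_{N>L}N\dd\nu,\]
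and the right side tends to zero as $L\to\infty$. By uniform integrability, $\int\phi_f\dd\mu=\lim\int\phi_f\dd\mu_n=0$. The finite measures $\gamma_1^\mu$ and $\gamma_2^\mu$ are therefore equal.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:menu}]
We may assume that $1/\eps$ is an integer. Put $\theta=\eps/(4k^2)$, and let $n$ run through the multiples of $1/\theta$. Choose an integer $K$ so large that
\begin{equation}\label{eq:K}
\big(e(1+2Kk)\big)^L\exp\big(-\eps(\theta K-L)/2\big)\leq1/2.
\end{equation}
Let $E\subseteq A^k$ be the set of samples of which some initial segment is a block with shape in $\G$ and new terms from $C_L$. It is Borel. We construct an individually rational outcome $\mu$ with $\mu^{\otimes k}(E)\leq\eps$.

\emph{Step 1: Sparse markets.} Let $t_1,t_2,\ldots$ be independent draws from $\nu$. They are almost surely distinct. For each $n$, take $K$ uniform permutations of the agents $1,\ldots,n$, independent of each other and of the types. Call them \emph{rounds}. Cut each round into $n/k$ consecutive $k$-tuples, called \emph{meetings}. Let $I_i$ be the set of agents who share a meeting with $i$, including $i$. Then $|I_i|\leq Kk$, and $j\in I_i$ if and only if $i\in I_j$.

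Let $\mu_n$ be a $\G$-stable outcome of the finite subproblem with population $\nu_n$ and contracts
\[F_n=\{(t_i,t_j,y)\mid j\in I_i,\ y\in C_L(t_i,t_j)\}.\]
Let $A_i$ be the set of matched types $(t_i,B)$ that are feasible in this subproblem. Their bundles have size at most $L$, and $|A_i|\leq(1+2LKk)^L$.

\emph{Step 2: The meetings detect frequent blocks.} A \emph{profile} is an element $(a_1,\ldots,a_n)$ of $\prod_iA_i$. A tuple $(i_1,\ldots,i_k)$ of distinct agents is \emph{bad} for it if $(a_{i_1},\ldots,a_{i_k})\in E$. We claim that, with probability at least $1-2^{-n}$, every profile with more than $\eps n^k$ bad tuples has a bad meeting.

Fix the types. Each position in a profile can be described by a \emph{tag}. The tag lists the number of a meeting, the seats of the holder and the partner in that meeting, the index of the terms in the menu, and the side. There are $(Kn/k)\cdot k^2\cdot L\cdot2=2LKkn$ tags. A profile is determined by a multiset of at most $Ln$ tags together with the seating in the tagged meetings. The number of such multisets is
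\[\binom{2LKkn+Ln}{Ln}\leq\big(e(1+2Kk)\big)^{Ln}.\]

Fix one multiset and condition on the seating in its tagged meetings. Suppose this describes a profile with more than $\eps n^k$ bad tuples. At most $L/\theta$ rounds contain more than $\theta n$ tagged meetings. In each other round, reveal $\theta n$ untagged meetings one at a time; this is possible since $2\theta n\leq n/k$. Before each step, at most $2\theta kn$ agents have been seated in the round, and they occur in at most $2\theta k^2n^k=\eps n^k/2$ tuples. The next meeting is uniform on the tuples of distinct unseated agents, so it is bad with conditional probability at least $\eps/2$. The probability that no meeting is bad is thus at most
\[(1-\eps/2)^{\theta n(K-L/\theta)}\leq\exp\big(-\eps(\theta K-L)n/2\big).\]
A union bound and \eqref{eq:K} prove the claim. By the Borel--Cantelli lemma, its conclusion almost surely holds for all large $n$.

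For such $n$, draw each $a_i$ independently from the conditional distribution of $\mu_n$ given type $t_i$. Each $a_i$ is an atom of $\mu_n$, and all menu contracts within a meeting belong to $F_n$. Since $\mu_n$ is stable, no meeting is bad. So there are at most $\eps n^k$ bad tuples. Taking expectations and allowing for tuples with repeated agents gives
\begin{equation}\label{eq:few}
\mu_n^{\otimes k}(E)\leq\eps+k^2/n.
\end{equation}

\emph{Step 3: All bundles are typical.} We have $\mu_n\leq\sigma_n$, where $\sigma_n=n^{-1}\sum_i\sum_{a\in A_i}\delta_a$. For $\mathbf s=(s_1,\ldots,s_\ell)$, let $A(\mathbf s)$ be the finite set of feasible matched types $(s_1,B)$ that use only menu contracts with partner types among $s_1,\ldots,s_\ell$. Thus $A_i=A(\mathbf s)$ when $\mathbf s$ lists the types of the agents in $I_i$, starting with $t_i$. Define a finite measure on $A$, which does not depend on $n$, by
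\[\rho(D)=\sum_{\ell=1}^{Kk}\int|A(\mathbf s)\cap D|\dd\nu^{\otimes\ell}(\mathbf s).\]

Now fix the meetings. For $m\in\{1,k\}$ and Borel $D\subseteq A^m$,
\[\sigma_n^{\otimes m}(D)=n^{-m}\sum_{i_1,\ldots,i_m}|(A_{i_1}\times\cdots\times A_{i_m})\cap D|.\]
The summands are uniformly bounded. For all but a fraction $O(1/n)$ of them, the sets $I_{i_1},\ldots,I_{i_m}$ are disjoint. In that case $A_{i_1},\ldots,A_{i_m}$ are independent, and the summand has mean at most $\rho^{\otimes m}(D)$. Changing one type affects at most $Kk$ of the sets $A_i$, so it changes $\sigma_n^{\otimes m}(D)$ by $O(1/n)$. By McDiarmid's inequality, \eqref{eq:dom} holds for $\sigma_n^{\otimes m}$ and $\rho^{\otimes m}$.

\emph{Step 4: The limit.} Apply \eqref{eq:dom} to the complements of a sequence of compact sets that exhausts $\rho$. This shows that, almost surely, $(\mu_n)$ is tight. Let $\mu$ be a subsequential limit. Its marginal is $\nu$. It is balanced, because the functions \eqref{eq:phi} are bounded and continuous on matched types with $|B|\leq L$.

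Finally, apply Proposition~\ref{prop:port} with $R$ a single point, so that every Borel set is measurably open. The Borel set of matched types that are infeasible or are individual blocks is null for each $\mu_n$, hence for $\mu$. With $S=A^k$ and $O=E$, inequality \eqref{eq:few} gives $\mu^{\otimes k}(E)\leq\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
Write $\nu$ and $\chi$ for the data of the subproblem, so that all types have positive mass. Let $A'$ be its finite set of feasible matched types. Let $P$ be the set of pairs $z=(t,x)$ with $x$ a position feasible for $t$. The counterpart of $z=(t,(s,y,i))$ is $\bar z=(s,(t,y,3-i))$.

Fix an integer $K\geq1$, and let $(p,\mu)\in[0,1]^P\times\Delta(A')$. Type $t$ receives a random multiset $V_t$ of offers. The multiplicities $V_t(x)$ are independent Poisson variables with means $\lambda_z=Kp_{\bar z}/\nu(t)$, where $z=(t,x)$. Independently, each $B\in\chi(t)$ gets a shock $\xi_B$ that is uniform on $[0,1/K]$. Let $c_t(V)$ be the almost surely unique maximizer of $u_t(B,\mu)+\xi_B$ among feasible $B\sqsubseteq V$. Define
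\[\mu'(t,B)=\nu(t)\,\mathbb P\big(c_t(V_t)=B\big),\qquad p'_{(t,x)}=\mathbb E\left[\frac{c_t(V_t\sqcup x)(x)}{V_t(x)+1}\right]\in[0,1].\]
Ties have probability zero, and Poisson laws are continuous in total variation. So $(p,\mu)\mapsto(p',\mu')$ is continuous and has a fixed point $(p^K,\mu^K)$ by Brouwer's theorem.

The Poisson identity $\mathbb E[V_t(x)h(V_t)]=\lambda_z\mathbb E[h(V_t\sqcup x)]$, applied to $h(V)=c_t(V)(x)/V(x)$ with $0/0=0$, shows that the mass of $z=(t,x)$ under $\mu^K$ is
\[\nu(t)\,\mathbb E[c_t(V_t)(x)]=\nu(t)\lambda^K_zp^K_z=Kp^K_zp^K_{\bar z}.\]
This is symmetric in $z$ and $\bar z$, so $\mu^K$ is an outcome. Pass to a subsequence along which $\mu^K$ converges to an outcome $\mu$. Call $x$ \emph{abundant for $t$} if $\lambda^K_{(t,x)}\to\infty$ along this subsequence.

Suppose $\mu(t,B)>0$ and $t$ accepts $Z$ at $(B,\mu)$, with witness $W$. We claim:
\begin{enumerate}
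\item[(i)] Some position in $Z$ is not abundant for $t$.
\item[(ii)] If $Z=Z'\sqcup x$ with $x=(s,y,i)$, and all positions in $Z'$ are abundant for $t$, then $(t,y,3-i)$ is abundant for $s$.
\end{enumerate}
For large $K$, we have $u_t(W,\mu^K)>u_t(B,\mu^K)+1/K$. Consider the event that $c_t(V_t)=B$ and $V_t$ contains at least $N(t)$ copies of every abundant position. Its probability tends to $\mu(t,B)/\nu(t)>0$. If (i) failed, then $W\sqsubseteq V_t$ on this event, contradicting the choice of $B$. In case (ii), $W\sqsubseteq V_t\sqcup x$ on this event. So $c_t(V_t\sqcup x)$ has higher perturbed utility than every feasible subbundle of $V_t$, and it must use all $V_t(x)+1$ copies of $x$. Hence $\liminf p^K_{(t,x)}>0$, which proves (ii).

By (i) with $Z=\emptyset$, the outcome $\mu$ is individually rational. Suppose atoms of $\mu$ form a block whose shape is a tree, and choose a root. By (ii) and induction from the leaves, the position that each vertex takes on an edge to one of its children is abundant for its type. Then all new positions of the root are abundant, contradicting (i).
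\end{proof}

\begin{proof}[Derivation of Theorem 1 of Greinecker and Vocke]
In their model, positions do not record partner types. Type $t$ chooses at most $N$ elements of a set $X_t\subseteq Y\times\{1,2\}$, and the masses on the two sides must agree as measures on $Y$. Under their assumptions, utility is continuous and $t\mapsto X_t$ has compact values and a closed graph \citep[Section 3]{GV}. Put
\[C(t,s)=\{y\mid(y,1)\in X_t,\ (y,2)\in X_s\},\]
and let utility ignore the recorded partner types. The correspondences $C(t,\cdot)$ and $C(\cdot,t)$ have closed graphs and take values in a fixed compact set. So (A2) holds, as do (A1) and (A3).

Forgetting partner types maps our outcomes to theirs, and a feasible sample is a block if and only if its image is one. Conversely, take an outcome of one of their finite problems. Let $m_t(y,i)$ be the mass of copies of $(y,i)$ held by type $t$, and let $m(y)=\sum_tm_t(y,1)=\sum_tm_t(y,2)$. Give each copy of $(y,i)$, independently, the partner type $s$ with probability $m_s(y,3-i)/m(y)$. The contract $(t,s,y)$ then has mass $m_t(y,1)m_s(y,2)/m(y)$ on both sides, so we obtain an outcome of the rectangular subproblem. Their hypothesis thus implies that of Theorem~\ref{thm:exact}, whose conclusion implies theirs.
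\end{proof}

\begin{thebibliography}{99}

\bibitem[Arnosti(2022)]{Arnosti}
Arnosti, N. (2022). A continuum model of stable matching with finite capacities. arXiv:2205.12881.

\bibitem[Azevedo and Hatfield(2018)]{AH}
Azevedo, E.~M. and J.~W. Hatfield (2018). Existence of equilibrium in large matching markets with complementarities. Working paper.

\bibitem[Balder(1988)]{Balder}
Balder, E.~J. (1988). Generalized equilibrium results for games with incomplete information. \emph{Mathematics of Operations Research} 13, 265--276.

\bibitem[Carmona and Laohakunakorn(2024)]{CL}
Carmona, G. and K. Laohakunakorn (2024). Stable matching in large markets with occupational choice. \emph{Theoretical Economics} 19, 1261--1304.

\bibitem[Che et~al.(2019)]{CKK}
Che, Y.-K., J. Kim, and F. Kojima (2019). Stable matching in large economies. \emph{Econometrica} 87, 65--110.

\bibitem[Echenique et~al.(2024)]{ERS}
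Echenique, F., J. Root, and F. Sandomirskiy (2024). Stable matching as transport: A welfarist perspective on market design. arXiv:2402.13378.

\bibitem[Floyd and Warmuth(1995)]{FW}
Floyd, S. and M. Warmuth (1995). Sample compression, learnability, and the Vapnik--Chervonenkis dimension. \emph{Machine Learning} 21, 269--304.

\bibitem[Greinecker and Kah(2021)]{GK}
Greinecker, M. and C. Kah (2021). Pairwise stable matching in large economies. \emph{Econometrica} 89, 2929--2974.

\bibitem[Greinecker and Vocke(2026)]{GV}
Greinecker, M. and K. Vocke (2026). Many-to-many stable matching in large economies. arXiv:2604.26902.

\bibitem[Hatfield and Kominers(2012)]{HK12}
Hatfield, J.~W. and S.~D. Kominers (2012). Matching in networks with bilateral contracts. \emph{American Economic Journal: Microeconomics} 4, 176--208.

\bibitem[Hatfield and Kominers(2017)]{HK17}
Hatfield, J.~W. and S.~D. Kominers (2017). Contract design and stability in many-to-many matching. \emph{Games and Economic Behavior} 101, 78--97.

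\bibitem[Jagadeesan and Vocke(2024)]{JV}
Jagadeesan, R. and K. Vocke (2024). Stability in large markets. \emph{Review of Economic Studies} 91, 3532--3568.

\bibitem[Kechris(1995)]{Kechris}
Kechris, A.~S. (1995). \emph{Classical Descriptive Set Theory}. Springer.

\bibitem[McDiarmid(1989)]{McD}
McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.

\bibitem[Ostrovsky(2008)]{Ostrovsky}
Ostrovsky, M. (2008). Stability in supply chain networks. \emph{American Economic Review} 98, 897--923.

\end{thebibliography}

\end{document}
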